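\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}

\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\QN}{\mathcal{QN}}
\newcommand{\SK}{\mathcal{SK}}
\newcommand{\QA}{\mathfrak A}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\title[Ideals which detect the failure of the approximation property]{Operator ideals which detect the failure of the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
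We study how far the class of compact operators can be reduced in Grothendieck's criterion for the approximation property (AP). For every approximable operator $T_0$ we construct a separable reflexive space $X$ with $\K(X)\neq\A(X)$ such that $T_0$ factors through every compact non-approximable operator into or out of $X$. This has the following consequences: (i) for an arbitrary operator ideal $\I$, approximation of the identity on $\I$-compact sets implies the AP if and only if all compact sets are $\I$-compact; (ii) there is a reflexive space without the AP such that all compact operators between it and any space of finite cotype, or any Banach lattice, are approximable; (iii) the subspaces of a Banach space $Z$ suffice to test the AP if and only if $Z$ has no finite cotype; (iv) the $\QN_p$-AP and the $\SK_p$-AP for all $1\le p<\infty$ together do not imply the AP. We also answer two questions of Wirzenius on the duality of the quotient algebras $\QA_X^{\QN_p}$ and $\QA_X^{\SK_p}$.
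\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $X$ be a Banach space, and let $\F$, $\A=\overline{\F}$ and $\K$ be the ideals of finite-rank, approximable and compact operators. By Grothendieck's criterion, $X$ has the approximation property (AP) exactly when $\K(Y,X)=\A(Y,X)$ for all Banach spaces $Y$, see \cite[Theorem 1.e.4]{LT77}. Non-classical approximation properties arise when $\K$ is replaced by a smaller ideal $\I$. One may require that the identity of $X$ be approximable on the $\I$-compact sets of Carl and Stephani \cite{CS84}, as in \cite{SK02,DP13,LT13}, or that $\I(Y,X)\subset\A(Y,X)$ for all $Y$, as in \cite{LT13,TW22}. For a Banach operator ideal one may also require that $\F(Y,X)$ be dense in $\I(Y,X)$ in the ideal norm. This is the $\I$-AP of \cite{DPS10,Oja12}, and it forces the quotient algebra $\QA_X^\I=\I(X)/\overline{\F(X)}^{\|\cdot\|_\I}$ to vanish. Wirzenius \cite{W22} investigated these algebras for the quasi $p$-nuclear operators $\QN_p$ and the Sinha--Karn $p$-compact operators $\SK_p$, as counterparts of $\QA_X=\K(X)/\A(X)$.

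A basic question behind this theory is which of the new properties really differ from the AP. In other words, which operators are needed to detect the failure of the AP? Some reductions are possible. It is enough to let $Y$ run through the subspaces of $c_0$ by Terzio\u{g}lu's theorem \cite{Te71}, or through the subspaces of any space containing the $\ell^\infty_n$'s uniformly by a theorem of Figiel \cite{Fi73}. On the other hand, Aznay and Chabbabi \cite{AC26} have recently solved \cite[Problem 1.e.9]{LT77} by showing that $Y=X$ is not enough. Particular ideals have been separated from $\K$ by arguments which use their special structure, such as Hilbertian factorisation or type and cotype, see \cite{Re82,SK02,GLT12,TW22,W22}. A related result of Johnson and Szankowski \cite{JS09} states that there is no separable space through which all compact operators factor.

Our main theorem (Theorem \ref{main}) applies to all operator ideals at once. Given any approximable operator $T_0$, it provides a separable reflexive space $X$ with $\QA_X\neq\{0\}$ such that
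\begin{center}
\emph{$T_0$ factors through every compact non-approximable operator into or out of $X$.}
\end{center}
Thus an operator ideal which detects the failure of the AP in all Banach spaces must contain every approximable operator. The theorem is optimal for operators $T_0$ defined on reflexive spaces (Remark \ref{sharp}).

Sections \ref{s2} and \ref{s3} contain the tools. The main one is a finite-dimensional dichotomy: an operator either factors the identity of a prescribed space, or has a small extension along a fixed map of controlled nuclear norm. In Section \ref{s4} we construct $X$ and prove the main theorem. No known space without the AP is used. The telescoping traces in the construction go back to Enflo \cite{En73} and Davie \cite{Da73}, and our sign patterns are modelled on those of Szankowski \cite{Sz78}. Attaching an $L^1$-space along a subspace is a device familiar from Pisier's construction \cite{Pi83}, on which \cite{AC26} also builds.

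In Section \ref{s5} we derive the consequences. For every operator ideal $\I$ we decide whether approximation on $\I$-compact sets implies the AP (Theorem \ref{sets}), and we prove the converse of Figiel's test (Corollary \ref{figiel}). We also obtain a space with $\QA_X\neq\{0\}$ which has the $\QN_p$-AP and the $\SK_p$-AP for every $p$. In Section \ref{s6} we answer Questions 6.6 and 6.7 of \cite{W22} affirmatively. The comparison problem for the ideal norm of an arbitrary Banach operator ideal is not settled here, and we state it at the end.

\section{Preliminary results}\label{s2}

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. Operator ideals are understood as in \cite{Pi80}, and they need not carry a norm. We refer to \cite{DJT95} for cotype, the $p$-summing norm $\pi_p$ and the principle of local reflexivity. For $u\in\F(X,Y)$ let $\nu(u)$ be the projective norm of $u$ in $X^*\otimes Y$. Thus $|\tr(Tu)|\le\|T\|\,\nu(u)$ for all $T\in\mathcal L(Y,X)$.

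We call an operator $U$ \emph{tame} if it is the pointwise limit of a sequence of finite-rank operators and, in case $U$ is compact, it is approximable. An operator $T_0$ \emph{factors through} $U$ if $T_0=BUA$ for some bounded operators $A$ and $B$. For a finite-dimensional space $G\neq\{0\}$ put
\[
\gamma(G,U)=\inf\{\|A\|\,\|B\|\mid I_G=BUA\},
\]
where $\inf\emptyset=\infty$. Note that $\gamma(G,U)\le\|A\|\,\|B\|\,\gamma(G,BUA)$. Our first lemma reduces the factorisation of an approximable operator to estimates of these numbers.

\begin{lem}\label{assemble}
For every approximable operator $T_0$ there are finite-dimensional spaces $G_l$, $l\in\mathbb N$, such that $T_0$ factors through each operator $U$ which satisfies $\gamma(G_l,U)<2^{15l}$ for all large $l$.
\end{lem}

\begin{proof}
We may assume that $T_0:Z\to Z'$ is non-zero. Pick non-zero $T_l\in\F(Z,Z')$ with $\|T_0-T_l\|\le2^{-18l}$. Put $Z_l=T_1Z+\dots+T_lZ$, $d_l=\dim Z_l$, $m_l=2ld_l^2$ and $G_l=\ell^2_{m_l}(Z_l)$. A unit vector $h\in\ell^2_{m_l}$ defines contractions $i_h:Z_l\to G_l$ and $p_h:G_l\to Z_l$ by $i_hz=(h_jz)_j$ and $p_h(z_j)_j=\sum_j\overline{h_j}z_j$, and $p_hi_h=I$.

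Suppose that for $l\ge l_0$ we have $I_{G_l}=B_l'UA_l'$ with $\|B'_l\|\le2^{-l}$ and $\|A'_l\|\le2^{16l}$. Define recursively $A_l=A_l'i_h$ and $B_l=p_hB_l'$, where the unit vector $h$ is chosen so that
\[
B_iUA_l=0\quad\text{and}\quad B_lUA_i=0\qquad(l_0\le i<l).
\]
This is possible, since the conditions amount to fewer than $m_l$ homogeneous linear equations for $h$. Also $B_lUA_l=I_{Z_l}$. Let $S_{l_0}=T_{l_0}$ and $S_l=T_l-T_{l-1}$ for $l>l_0$. The series $A=\sum_{l\ge l_0}A_lS_l$ and $B=\sum_{l\ge l_0}B_l$ converge absolutely, where each $B_l$ is regarded as a map into $Z'$. Finally, $BUA=\sum_{l\ge l_0}S_l=T_0$.
\end{proof}

Let $H_n=\mathbb K^{\{0,1\}^n}$, with the pairing $\langle x,y\rangle=\sum_tx(t)y(t)$. For $\Delta\subset\{1,\dots,n\}$ let $\mathcal W_n(\Delta)$ consist of the $2^n$ functions
\[
t\mapsto\prod_{i\in\Delta}(-1)^{s_it_i}\prod_{i\notin\Delta}\delta_{s_i,t_i},\qquad s\in\{0,1\}^n.
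\]
We need two properties of these partial Walsh systems.
\begin{enumerate}
\item[(W1)] $\mathcal W_n(\Delta)$ is an orthogonal basis of $H_n$, and $\|w\|_1=\|w\|_2^2=2^{|\Delta|}$ for $w\in\mathcal W_n(\Delta)$.
\item[(W2)] If $\Delta\cap\Delta'=\emptyset$, then $|\langle w,w'\rangle|\le1$ for all $w\in\mathcal W_n(\Delta)$ and $w'\in\mathcal W_n(\Delta')$.
\end{enumerate}
The second holds because the two supports have at most one point in common.

\section{A dichotomy for operators on finite-dimensional spaces}\label{s3}

We first find a space on which a large trace forces a prescribed factorisation.

\begin{lem}\label{trace}
Let $G$ be finite-dimensional and let $0<\eta<1$. There is a normed space $\Gamma$, whose dimension is a power of $2$, such that $\gamma(G,u)\le4/\eta$ for every $u\in\mathcal L(\Gamma)$ with $\|u\|\le1$ and $|\tr u|\ge\eta\dim\Gamma$.
\end{lem}

\begin{proof}
After adding an $\ell^2$-summand to $G$ we may assume that $d=\dim G$ is a power of $2$. Identify $G$ with $\mathbb K^d$ so that $\|x\|_2\le\|x\|_G\le c\|x\|_2$ for some $c\ge1$. Let $g_1,\dots,g_L$ be a list in which all signed permutation matrices occur equally often. Then
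\begin{equation}\label{average}
\frac1L\sum_{l=1}^Lg_l^{-1}sg_l=\frac{\tr s}{d}\,I_G,\qquad s\in\mathcal L(G).
\end{equation}
Let $a\in\mathbb N$ satisfy $2^a\ge cL$. The numbers $L$ and $a$ will be fixed at the end. Put $H=H_{aL}$ and $M=\dim H$. Split $\{1,\dots,aL\}$ into $L$ sets of size $a$ and normalise the corresponding Walsh systems. This gives real orthonormal bases $\mathcal B_1,\dots,\mathcal B_L$ of $H$ such that $|\langle z,z'\rangle|\le2^{-a}$ for members of different bases.

For $z\in\mathcal B_l$ define $A_z:G\to H\otimes\mathbb K^d$ and $B_z:H\otimes\mathbb K^d\to G$ by
\[
A_zx=z\otimes g_lx,\qquad B_z(h\otimes x)=\langle h,z\rangle\,g_l^{-1}x.
\]
Let $\Gamma=H\otimes\mathbb K^d$ with the norm
\[
\|y\|=\max\Big\{\|y\|_2,\ \sum_{l=1}^L\max_{z\in\mathcal B_l}\|B_zy\|_G\Big\}.
\]
Then $\|y\|_2\le\|y\|\le cL\|y\|_2$ and $\|A_z\|\le1+cL2^{-a}\le2$.

Let $u$ be as in the statement and put $\tau=\tr u/(Md)$. Choose independent uniformly distributed $z_l\in\mathcal B_l$, and set $A=L^{-1}\sum_lA_{z_l}$ and $B=\sum_lB_{z_l}$. Thus $\|A\|\le2$ and $\|B\|\le1$. The operators $B_{z_l}uA_{z_l}$ are independent and have norm at most $2$. Their means are $g_l^{-1}sg_l$, where $s$ is the normalised partial trace of $u$ over $H$, so that $\tr s=\tau d$. By \eqref{average} and a variance computation in the Hilbert--Schmidt norm,
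\[
\E\Big\|\frac1L\sum_lB_{z_l}uA_{z_l}-\tau I_G\Big\|\le CL^{-1/2},
\]
where $C$ depends only on $G$. The Euclidean operator norm of $u$ is at most $cL$. Hence for $l\neq l'$ we have
\[
\E\|B_{z_l}uA_{z_{l'}}\|_{HS}^2=M^{-2}\|u\|_{HS}^2\le c^2L^2d/M.
\]
Altogether $\E\|BuA-\tau I_G\|\le C'(L^{-1/2}+L^2M^{-1/2})$, with $C'$ depending only on $G$. Choose first $L$ and then $a$ so that this is at most $\eta/2$. For some outcome $BuA$ is then invertible with $\|(BuA)^{-1}\|\le2/\eta$. Consequently $\gamma(G,u)\le4/\eta$.
\end{proof}

The following dichotomy is the key to the construction. The identity of an $N$-dimensional space has nuclear norm $N$, so every left inverse of the map $J$ below has norm at least $1$. Nevertheless, $J$ behaves as if it had a small left inverse when tested against operators which do not factor $I_G$ well.

\begin{prop}\label{dich}
Let $G$ be finite-dimensional and let $0<\delta<1$. For all large $n$ there are a normed space $E$ of dimension $N=2^n$, a finite-dimensional space $F$ and an operator $J:E\to F$ with $\nu(J)\le N$, such that the following hold for every Banach space $Y$.
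\begin{enumerate}[(i)]
\item If $U:E\to Y$ satisfies $\|U\|\le1$ and $\gamma(G,U)>16/\delta$, then $U=SJ$ for some $S:F\to Y$ with $\|S\|\le\delta$.
\item If $T:Y\to E^*$ satisfies $\|T\|\le1$ and $\gamma(G^*,T)>16/\delta$, then $T=J^*S$ for some $S:Y\to F^*$ with $\|S\|\le\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Gamma$ from Lemma \ref{trace} with $\eta=\delta/4$, and let $\mathcal N$ be a finite symmetric $\frac12$-net of $B_{\Gamma^*}$. For any power $m\ge|\mathcal N|$ of $2$, put $E=\ell^1_m(\Gamma)$ and $N=m\dim\Gamma$. Give $\mathcal N^m$ the uniform probability, and regard its elements $\Phi=(\phi_1,\dots,\phi_m)$ as points of $B_{E^*}$. Define
\[
J:E\to F=L^1(\mathcal N^m),\qquad (Jx)(\Phi)=N\Phi(x).
\]
Then $J$ is injective and $\nu(J)\le N\,\E\|\Phi\|\le N$.

\smallskip
\textbf{Claim.} Every $R=(R_1,\dots,R_m):Y\to E$ satisfies
\begin{equation}\label{max}
\E\|R^*\Phi\|\ge\frac1{4m}\sum_{j=1}^m\|R_j\|.
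\end{equation}

The vectors $R_j^*\phi_j$ are independent and symmetric, so that $\E\|R^*\Phi\|\ge\E\max_j\|R_j^*\phi_j\|$. Choose $\phi_j^0\in\mathcal N$ with $\|R_j^*\phi_j^0\|\ge\|R_j\|/2$. Let $\chi_j$ be the indicator of the event $\phi_j=\phi_j^0$, and put $\chi=\sum_j\chi_j$. With the convention $0/0=0$ we have
\[
\max_j\|R_j^*\phi_j\|\ge\frac12\sum_j\frac{\chi_j}{\chi}\,\|R_j\|.
\]
The $\chi_j$ are independent with mean $1/|\mathcal N|$. Therefore $\E(\chi_j/\chi)=\mathbb P(\chi>0)/m\ge1/(2m)$, which yields \eqref{max}.

\smallskip
(i) Suppose that $\|U\|\le1$ and that $U$ does not belong to the set $\{SJ\mid\|S\|<\delta\}$. This set is absolutely convex, and it is open in $\mathcal L(E,Y)$ because $J$ is injective. The Hahn--Banach theorem gives a non-zero $R:Y\to E$ such that
\[
|\tr(RU)|\ge\sup_{\|S\|<\delta}|\tr(RSJ)|=\delta N\,\E\|R^*\Phi\|.
\]
For the equality, write $Sf=\E(fv)$ with $v:\mathcal N^m\to Y$. Then $\|S\|=\max_\Phi\|v(\Phi)\|$ and $\tr(RSJ)=N\,\E\,\Phi(Rv(\Phi))$. Let $U_j$ be the restriction of $U$ to the $j$th copy of $\Gamma$. By \eqref{max},
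\[
\sum_j|\tr(R_jU_j)|\ge\eta\dim\Gamma\sum_j\|R_j\|.
\]
Hence Lemma \ref{trace} applies to $u=R_jU_j/\|R_j\|$ for some $j$ with $R_j\neq0$. It follows that $\gamma(G,U)\le\gamma(G,u)\le16/\delta$.

\smallskip
(ii) If $I_G=BT^*A$, then $I_{G^*}=A^*T^{**}B^*$. For any $\varepsilon>0$, local reflexivity provides $B':G^*\to Y$ with $TB'=T^{**}B^*$ and $\|B'\|\le(1+\varepsilon)\|B\|$. Thus $\gamma(G^*,T)\le\gamma(G,T^*)$. Part (i) now gives $T^*=S_0J$ with $\|S_0\|\le\delta$, and we take $S=S_0^*|_Y$.
\end{proof}

\section{Factorisation through non-approximable operators}\label{s4}

We next build a chain of finite-dimensional blocks along which a normalised trace can be transported at a summable cost. Consecutive blocks are joined by the maps of Proposition \ref{dich}. The odd joints control operators out of the resulting space, and the even joints control operators into it.

\begin{prop}\label{constr}
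Let $(G_k)$ be a sequence of non-zero finite-dimensional spaces. There are separable reflexive spaces $X_0$ and $X_1$ with $\K(X_0,X_1)\neq\A(X_0,X_1)$ such that the following hold for $t\in\{0,1\}$ and every Banach space $Y$.
\begin{enumerate}[(i)]
\item A contraction $U:X_t\to Y$ is tame if $\gamma(G_k,U)>2^{7k+4}$ for infinitely many odd $k$.
\item A contraction $T:Y\to X_t$ is tame if $\gamma(G_k,T)>2^{7k+4}$ for infinitely many even $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Throughout the proof $C$ denotes absolute constants. Put $\delta_k=2^{-7k}$. Apply Proposition \ref{dich} to $(G_k,\delta_k)$ for odd $k$ and to $(G_k^*,\delta_k)$ for even $k$, with $n=n_k$, where $n_1\ge17$ and $n_{k+1}\ge n_k+16$. In terms of the resulting triple $(E,F,J)$ define
\begin{align*}
E_k&=E,& F_k&=F,& J_k&=16^{-k}J:E_k\to F_k&&(k\text{ odd}),\\
E_k&=E^*,& F_k&=F^*,& q_k&=16^{-k}J^*:F_k\to E_k&&(k\text{ even}).
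\end{align*}
Thus $\nu(J_k)$ and $\nu(q_k)$ are at most $16^{-k}2^{n_k}$. By Auerbach's lemma we may identify $E_k$ with $H_{n_k}$ so that
\begin{equation}\label{auer}
\|e\|_\infty\le\|e\|_{E_k}\le\|e\|_1.
\end{equation}

\textbf{Step 1.} \emph{Test vectors and test functionals.}
Let $a(n)=2k$ if $n\in\{n_k-1,n_k\}$, and let $a(n)=\lfloor n/8\rfloor$ for the remaining $n\ge n_1$. Since $n_k\ge16k+1$, we have $a(n)\le n/8$ and
\begin{equation}\label{sum}
\sum_{n_k\le n<n_{k+1}}2^{-a(n)}\le C4^{-k}.
\end{equation}
Consider the eight triples formed by the parity of $n$, a digit $b\in\{0,1\}$ and a sign $\theta\in\{\pm1\}$. Assign to them distinct residue classes modulo $8$. Let $\Delta(n,b,\theta)\subset\{1,\dots,n\}$ consist of the first $a(n)$ positive integers in the relevant class.

Let $\sigma_b:H_n\to H_{n+1}$ be the extension by zero from the face on which the last digit is $b$. Note that $\sigma_b\mathcal W_n(\Delta)\subset\mathcal W_{n+1}(\Delta)$. Let $\Lambda_n$ be the set of the $2^{n+2}$ triples $\lambda=(b,\theta,w)$ with $w\in\mathcal W_n(\Delta(n,b,\theta))$. In the orthogonal algebraic sum $\bigoplus_nH_n$ define
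\[
\phi_\lambda=w+\theta\sigma_bw,\qquad\xi_\lambda=w-\theta\sigma_bw.
\]
We claim that for all $\lambda\in\Lambda_n$, $\mu\in\Lambda_m$ and $x=(x_i)\in\bigoplus_iH_i$,
\begin{align}
|\langle\xi_\lambda,\phi_\mu\rangle|&\le2,\label{pair}\\
\sum_{\lambda\in\Lambda_n}\langle x,\phi_\lambda\rangle\,\xi_\lambda&=2^{a(n)}(4x_n-2x_{n+1}).\label{ident}
\end{align}
The pairing in \eqref{pair} vanishes if $|m-n|\ge2$. It also vanishes if $m=n$ and $\lambda,\mu$ have the same $(b,\theta)$, because $1-\theta^2=0$. In all other cases the two sets $\Delta$ are disjoint, and (W2) applies. For \eqref{ident}, fix $(b,\theta)$. By (W1) the sum over $w$ equals $2^{a(n)}(I-\theta\sigma_b)(x_n+\theta\sigma_b^*x_{n+1})$. Now sum over $\theta$ and $b$, and use $\sigma_0\sigma_0^*+\sigma_1\sigma_1^*=I$.

\medskip
\textbf{Step 2.} \emph{The spaces.}
Let $V_k=\bigoplus_{n=n_k}^{n_{k+1}}H_n$. The norm of $x\in V_k$ is the maximum of $4^{-k}\|x_{n_k}\|_{E_k}$, $4^{-k}\|x_{n_{k+1}}\|_{E_{k+1}}$ and the numbers $|\langle x,\phi_\lambda\rangle|$ for $\lambda\in\Lambda_n$, where
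\begin{equation}\label{range}
n_k-1\le n<n_{k+1}\quad\text{if $k$ is odd},\qquad n_k\le n\le n_{k+1}\quad\text{if $k$ is even}.
\end{equation}
This is a norm by \eqref{ident}. For $t\in\{0,1\}$ let $D_t$ be the separable reflexive space of sequences $d=(v_k,f_k)_{k\ge1}$ with $v_k\in V_k$, $f_k\in F_k$ and
\[
\|d\|^2=\sum_k4^{-tk}\big(\|v_k\|^2+\|f_k\|^2\big)<\infty.
\]
We regard $V_k$ and $F_k$ as subspaces of $D_t$. For $k\ge2$ the space $E_k$ occurs twice in $D_t$. We write $e^-$ and $e^+$ for the copies of $e\in E_k$ in $V_{k-1}$ and $V_k$. Likewise $d_k^-$ and $d_k^+$ denote the $E_k$-components of $v_{k-1}$ and $v_k$. Define
\begin{align*}
M_t&=\{d\in D_t\mid d_k^--d_k^+=q_kf_k\text{ for all even }k\},\\
N_t&=\overline{\operatorname{span}}\,\{e^+-e^-+J_ke\mid e\in E_k,\ k\ge3\text{ odd}\}.
\end{align*}
Then $N_t\subset M_t$, and we put $X_t=M_t/N_t$. Let $Q:D_t\to D_t/N_t$ be the quotient map. The inclusion $D_0\to D_1$ is compact, so it induces a compact operator $W:X_0\to X_1$.

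For $n\ge n_2$ define $\iota_n^\pm:H_n\to X_t$ and $\pi_n^\pm:X_t\to H_n$ as follows, where $d\in M_t$.
\begin{itemize}
\item If $n_k<n<n_{k+1}$, then $\iota_n^\pm$ is the inclusion into $V_k$ followed by $Q$, and $\pi_n^\pm Qd=(v_k)_n$.
\item If $n=n_k$ with $k$ odd, then $\iota_n^\pm e=Qe^\pm$ and $\pi_n^\pm Qd=d_k^-+d_k^+$.
\item If $n=n_k$ with $k$ even, then $\iota_n^\pm e=Q(e^-+e^+)$ and $\pi_n^\pm Qd=d_k^\pm$.
\end{itemize}
These maps are well defined, and $\pi_n^\pm\iota_n^\pm=I$. For even $k$ the coordinate $f_k$ is also well defined on $X_t$. We have
\begin{equation}\label{jump}
\iota_{n_k}^--\iota_{n_k}^+=QJ_k\quad(k\text{ odd}),\qquad\pi_{n_k}^--\pi_{n_k}^+=q_kf_k\quad(k\text{ even}).
\end{equation}
Any non-zero $H_{n_k}$-component of a vector $\phi_\lambda$ or $\xi_\lambda$ has $\ell^1$-norm $4^k$. Hence \eqref{auer} and the definition of the norms give
\begin{equation}\label{bounds}
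\|\iota_{n_k}^\pm:E_k\to X_t\|\le C2^{-tk}4^k,\qquad\|\pi_{n_k}^\pm:X_t\to E_k\|\le C2^{tk}4^k.
\end{equation}

\textbf{Step 3.} \emph{Claim.} $W$ is not approximable.

Consider the finite-rank operators $\omega_n^\pm=2^{-n}\iota_n^\pm\pi_n^\pm:X_1\to X_0$. Here the maps $\pi_n^\pm$ are taken on $X_1$, and the maps $\iota_n^\pm$ take values in $X_0$. Then $\tr(W\omega_n^\pm)=1$. The operators $\omega_n^-$ and $\omega_n^+$ coincide unless $n$ is one of the $n_k$. By \eqref{jump} and \eqref{bounds},
\begin{equation}\label{joint}
\nu(\omega_{n_k}^--\omega_{n_k}^+)\le C16^{-k}8^k=C2^{-k}.
\end{equation}

Let $k\ge2$ and $n_k\le n<n_{k+1}$. For $\lambda=(b,\theta,w)\in\Lambda_n$ define $x_\lambda\in X_0$ and $x_\lambda^*\in X_1^*$ by
\[
x_\lambda=\iota_n^+w-\theta\,\iota_{n+1}^-\sigma_bw,\qquad x^*_\lambda(x)=\langle\pi_n^+x,w\rangle+\theta\langle\pi_{n+1}^-x,\sigma_bw\rangle.
\]
We verify that $\|x_\lambda\|\le C$ and $\|x^*_\lambda\|\le C2^k$.

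The vector $x_\lambda$ is represented by $\xi_\lambda\in V_k$, which has norm at most $4$ by \eqref{auer} and \eqref{pair}. If $\xi_\lambda$ has a component in $E_j$ with $j$ even, the representative also contains a copy of this component in the neighbouring block. By \eqref{range}, the functionals $\phi_\mu$ of that block do not involve the other component of $\xi_\lambda$. Hence \eqref{auer} and \eqref{pair} bound the norm of the copy by $4$ as well.

Similarly, $x^*_\lambda(Qd)$ equals $\langle v_k,\phi_\lambda\rangle$, except that we must add $\langle v_{k-1},\phi_\lambda\rangle$ if $k$ is odd and $n=n_k$, and $\langle v_{k+1},\phi_\lambda\rangle$ if $k$ is even and $n=n_{k+1}-1$. In both exceptional cases \eqref{range} shows that $\phi_\lambda$ occurs in the norm of the neighbouring block. Thus $\|x^*_\lambda\|\le C2^k$.

It follows from \eqref{ident} that
\[
\omega_n^+-\omega_{n+1}^-=2^{-n-2-a(n)}\sum_{\lambda\in\Lambda_n}x^*_\lambda\otimes x_\lambda,\qquad\text{so that}\qquad\nu(\omega_n^+-\omega_{n+1}^-)\le C2^k2^{-a(n)}.
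\]
Together with \eqref{sum} and \eqref{joint}, this yields $\nu(\omega_{n_k}^+-\omega_{n_{k+1}}^+)\le C2^{-k}$. Therefore
\[
\beta(R)=\lim_k\tr(R\,\omega_{n_k}^+)
\]
defines a bounded functional on $\mathcal L(X_0,X_1)$ with $\beta(W)=1$. By \eqref{bounds} we have $\|\omega_{n_k}^+\|\le C2^{-n_k}32^k\to0$. Hence $\beta$ vanishes on $\F(X_0,X_1)$, and the claim follows.

\medskip
For the last two steps, let $\Pi_k$ be the projection of $D_t$ onto the sum of the spaces $V_j$ and $F_j$ with $j<k$.

\medskip
\textbf{Step 4.} \emph{Proof of (i).}
Let $k\ge3$ be odd with $\gamma(G_k,U)>2^{7k+4}=16/\delta_k$. Apply Proposition \ref{dich}.(i) to $U\iota_{n_k}^-/\|\iota_{n_k}^-\|$. In view of \eqref{bounds} we obtain $S_k:F_k\to Y$ such that
\[
S_kJ_k=U\iota_{n_k}^-,\qquad\|S_k\|\le16^k\delta_k\|\iota_{n_k}^-\|\le C2^{-tk}2^{-k}.
\]
Since $k$ is odd, $\Pi_k$ maps $M_t$ into itself. Consider the finite-rank operator
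\[
d\mapsto UQ\Pi_kd+S_kf_k,\qquad d\in M_t.
\]
It annihilates $e^+-e^-+J_je$ for every odd $j\ge3$ and $e\in E_j$. Indeed, for $j<k$ this vector is fixed by $\Pi_k$, and for $j>k$ it is annihilated by $\Pi_k$. For $j=k$ the value is $-U\iota_{n_k}^-e+S_kJ_ke=0$. Thus we obtain $U_k\in\F(X_t,Y)$ with $\|U_kQ-UQ\Pi_k\|\le C2^{-k}$ on $M_t$.

Consequently $U_k\to U$ pointwise along the odd $k$ in question. If $(d^{(k)})$ is bounded in $M_t$, then $(I-\Pi_k)d^{(k)}\to0$ weakly. Hence the convergence holds in norm when $U$ is compact.

\medskip
\textbf{Step 5.} \emph{Proof of (ii).}
Let $k$ be even with $\gamma(G_k,T)>16/\delta_k$. Proposition \ref{dich}.(ii) and \eqref{bounds} provide $S_k:Y\to F_k$ such that
\[
q_kS_k=\pi_{n_k}^-T,\qquad\|S_k\|\le C2^{tk}2^{-k}.
\]
Since $k$ is even, $\Pi_k$ maps $N_t$ into itself. It therefore induces a finite-rank contraction $P_k$ on the space $D_t/N_t$, which contains $X_t$. Put $T_k=P_kT+QS_k$.

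Suppose that $Ty=Qd$ with $d\in M_t$. Then $\Pi_kd+S_ky$ satisfies the equations defining $M_t$. The equations with index less than $k$ are unchanged, those with larger index are trivial, and the $k$th one reads $d_k^-=q_kS_ky$. Thus $T_k\in\F(Y,X_t)$, and $\|T_k-P_kT\|\le C2^{-k}$. Finally, the contractions $P_k$ converge pointwise to the identity. Hence $T_k\to T$ pointwise along the even $k$ in question, and in norm when $T$ is compact.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $T_0$ be an approximable operator between any two Banach spaces. There is a separable reflexive space $X$ with $\QA_X\neq\{0\}$ such that for every Banach space $Y$ and every bounded operator $U:X\to Y$ or $U:Y\to X$, either $U$ is tame or $T_0$ factors through $U$.

In particular, $X$ fails the AP, and $T_0$ factors through every compact non-approximable operator into or out of $X$.
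\end{thm}

\begin{proof}
Let $(G_l)$ be given by Lemma \ref{assemble}, and apply Proposition \ref{constr} to the sequence $G_1,G_1,G_2,G_2,\dots$. Put $X=X_0\oplus X_1$. Then $\QA_X\neq\{0\}$, since $\K(X_0,X_1)\neq\A(X_0,X_1)$.

Suppose that $U$ is not tame. Then one of its two components, say $U'$, is not tame. Proposition \ref{constr} yields $\gamma(G_l,U')\le2^{14l+4}/\|U'\|<2^{15l}$ for all large $l$. By Lemma \ref{assemble}, $T_0$ factors through $U'$, and hence through $U$.
\end{proof}

\begin{remark}\label{sharp}
Approximability of $T_0$ is necessary when its domain is reflexive. To see this, let $X$ be any space without the AP. There is a compact non-approximable operator $T:R\to X$ with $R$ separable and reflexive \cite{Fi73}. By \cite[Theorem 1.d.3]{LT77} there is a quotient map $q:Z^{**}\to R$ with kernel $Z$, where $Z^{**}$ has a basis. The adjoint $q^*$ has a left inverse, because $Z^\perp$ is complemented in $Z^{***}$. Since an operator is approximable exactly when its adjoint is, $Tq$ is not approximable.

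If $T_0$ factors through $Tq$, then $T_0$ is compact and is the pointwise limit of a sequence of finite-rank operators. On a reflexive domain such a sequence converges weakly in the space of compact operators, by dominated convergence on the product of the unit ball of the domain and the dual unit ball of the range. Thus $T_0$ is approximable by Mazur's theorem.
\end{remark}

\section{Non-classical approximation properties}\label{s5}

We say that the operator ideal $\I$ \emph{detects the failure of the AP} if for every $X$ without the AP, some $\I(Y,X)$ contains a compact non-approximable operator.

\begin{thm}\label{ideals}
\begin{enumerate}[(i)]
\item Let $\I_1,\I_2,\dots$ be operator ideals, none of which contains $\A$. There is a separable reflexive space $X$ with $\QA_X\neq\{0\}$ such that all operators in $\I_n(X,Y)$ and $\I_n(Y,X)$ are tame, for all $n$ and $Y$.
\item An injective or surjective operator ideal detects the failure of the AP if and only if it contains $\K$.
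\end{enumerate}
\end{thm}

\begin{proof}
(i) Pick approximable operators $T_n\notin\I_n$ with $\|T_n\|\le2^{-n}$. Their $\ell^2$-sum $T_0$ is approximable and belongs to no $\I_n$. Apply Theorem \ref{main}.

(ii) Sufficiency is Grothendieck's criterion. Conversely, an ideal which detects the failure of the AP contains $\A$ by (i). Every compact operator becomes approximable when it is followed by an embedding into some $\ell^\infty(\Omega)$, and also when it is preceded by a quotient map from some $\ell^1(\Omega)$. Hence an injective or surjective ideal which contains $\A$ also contains $\K$.
\end{proof}

If the ideals $\I_n\subset\K$ in (i) are Banach operator ideals, then all products in $\QA_X^{\I_n}$ vanish, by \cite[Lemma 3.6]{W22}. Moreover, $\overline{\I_n(X)}=\A(X)$, so that none of them induces a non-zero closed ideal of $\QA_X$.

Following \cite{CS84}, a subset of $X$ is \emph{relatively $\I$-compact} if it is contained in $T(L)$ for some $T\in\I(Y,X)$ and some compact set $L\subset Y$. The space $X$ has the property $AP_\I$ of \cite{DP13} if finite-rank operators approximate $I_X$ uniformly on every such set. The next result shows that $AP_\I$ is strictly weaker than the AP, unless the two definitions involve the same sets.

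\begin{thm}\label{sets}
The following are equivalent for an arbitrary operator ideal $\I$.
\begin{enumerate}[(i)]
\item Every Banach space with $AP_\I$ has the AP.
\item Every separable reflexive space with $AP_\I$ has the AP.
\item Every compact subset of every Banach space is relatively $\I$-compact.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are trivial. Suppose that the compact set $K\subset Z$ is not relatively $\I$-compact. It lies in the closed convex hull of a null sequence $(z_n)$ of non-zero vectors. The operator $T_0:\ell^1\to Z$ given by $T_0e_n=\|z_n\|^{-1/2}z_n$ is approximable, and it maps a compact set over $K$. Thus $T_0\notin\I$. Let $X$ be the space which Theorem \ref{main} associates with $T_0$. It suffices to show that $X$ has $AP_\I$.

Let $T\in\I(Y,X)$, and let $\widehat T:Y/\ker T\to X$ be the induced injection. If $T_0=B\widehat TA$, then $A:\ell^1\to Y/\ker T$ lifts to $Y$, which gives the contradiction $T_0\in\I$. Hence $\widehat T$ is tame, and it is a limit of finite-rank operators uniformly on compact sets. Since $\widehat T$ is injective, the range of $\widehat T^*$ is dense in $(Y/\ker T)^*$ for the topology of compact convergence. We may therefore take the approximating operators of the form $F\widehat T$ with $F\in\F(X)$. This means that $I_X$ is approximable on $T(L)$ for every compact set $L\subset Y$.
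\end{proof}

We turn to the classes of spaces on which the AP can be tested.

\begin{thm}\label{cotype}
There is a separable reflexive space $X$ with $\QA_X\neq\{0\}$ which has the following property. If $Y$ or $Y^*$ has finite cotype, or if $Y$ is a Banach lattice, then all bounded operators $X\to Y$ and $Y\to X$ are tame. In particular,
\[
\K(X,Y)=\A(X,Y)\quad\text{and}\quad\K(Y,X)=\A(Y,X).
\]
\end{thm}

\begin{proof}
Let $\Gamma_k=\ell^\infty_{2^k}\oplus\ell^1_{2^k}\oplus\mathcal L(\ell^2_{2^k})$, and let $T_0$ be the $\ell^2$-sum of the operators $k^{-1}I_{\Gamma_k}$. If $T_0$ factors through $I_Y$, then $\gamma(\Gamma_k,I_Y)=O(k)$. On the other hand, $\gamma(\Gamma_k,I_Y)\ge c2^{k/q}$ for some $c>0$ if $Y$ or $Y^*$ has cotype $q$. This follows from the cotype inequality applied to the unit vectors of $\ell^\infty_{2^k}$. For a Banach lattice $Y$, the theorem of Gordon and Lewis \cite{GL74} gives $\gamma(\mathcal L(\ell^2_n),I_Y)\ge c\sqrt n$. Hence $T_0$ factors through none of the spaces in the statement, and Theorem \ref{main} applies.
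\end{proof}

Thus the failure of the AP in this space cannot be seen from any superreflexive space, any subspace of $L^1$ or any $C^*$-algebra (whose dual has cotype $2$).

\begin{cor}\label{figiel}
The following are equivalent for a Banach space $Z$.
\begin{enumerate}[(i)]
\item A Banach space $X$ has the AP whenever $\K(Y,X)=\A(Y,X)$ for all closed subspaces $Y\subset Z$.
\item $Z$ does not have finite cotype.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{cotype} shows that (i) implies (ii). The converse is known. By the Maurey--Pisier theorem, (ii) means that $Z$ contains the spaces $\ell^\infty_n$ uniformly. In that case every compact operator is a product of two compact operators through a closed subspace of $Z$, by Figiel's theorem \cite{Fi73}.
\end{proof}

Finally we consider the ideals studied in \cite{W22}. Let $1\le p<\infty$, and let $p'$ be the dual exponent. Recall that $T\in\QN_p(Y,X)$ if $\|Ty\|\le\|(y_i^*(y))\|_p$ for some $(y_i^*)\in\ell^p(Y^*)$ and all $y\in Y$. Also, $T\in\SK_p(Y,X)$ if $T(B_Y)\subset\{\sum_i\alpha_ix_i\mid\alpha\in B_{\ell^{p'}}\}$ for some $(x_i)\in\ell^p(X)$, with $c_0$ in place of $\ell^{p'}$ when $p=1$. Each of these ideals is isometrically the dual ideal of the other \cite[Theorem 2.8]{GLT12}. Together with \cite[Satz 43]{PP69} this gives
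\begin{equation}\label{norms}
\|T\|_{\QN_p}=\pi_p(T)\quad(T\in\QN_p),\qquad\|T\|_{\SK_p}=\pi_p(T^*)\quad(T\in\SK_p).
\end{equation}

\begin{cor}\label{allp}
The space $X$ of Theorem \ref{cotype} has the $\QN_p$-AP and the $\SK_p$-AP for every $1\le p<\infty$. Consequently $\QA_X^{\QN_p}=\QA_X^{\SK_p}=\{0\}$ for all $p$, although $\QA_X\neq\{0\}$.
\end{cor}

\begin{proof}
Every $T\in\QN_p(Y,X)$ has the form $T=BA$, where $A\in\QN_p(Y,M)$, $B\in\K(M,X)$ and $M$ is a closed subspace of $\ell^p$. This is the factorisation of \cite[Lemma 5]{PP69}, as used in \cite[Proposition 3.5]{W22}. The operator $B$ is approximable by Theorem \ref{cotype}, so $T$ lies in the $\QN_p$-closure of $\F(Y,X)$.

Next let $T\in\SK_p(Y,X)$, with associated sequence $\mathbf x=(x_i)\in\ell^p(X)$. Let $\mathcal P$ be the pointwise closure of the set of functions $x\mapsto\|Ux\|^p$, where $U:X\to\ell^p$ is a contraction. The set $\mathcal P$ is compact and convex. For $\mathbf w=(w_i)\in\ell^p(X)$ put
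\[
|\mathbf w|=\max_{\rho\in\mathcal P}\Big(\sum_i\rho(w_i)\Big)^{1/p}.
\]
By the definition of $\pi_p$, this is the $p$-summing norm of the map $x^*\mapsto(x^*(w_i))$ from $X^*$ to $\ell^p$. Hence \eqref{norms} gives $\|T-FT\|_{\SK_p}\le|(x_i-Fx_i)|$ for all $F\in\F(X)$. By the Hahn--Banach theorem it is enough to prove the following: if $\Lambda$ is a linear functional with $|\Lambda(\mathbf w)|\le|\mathbf w|$ which vanishes on all the sequences $(Fx_i)$, then $\Lambda(\mathbf x)=0$.

We may assume that $\Lambda\neq0$. The function $\sum_i\rho(w_i)$ is affine and continuous in $\rho\in\mathcal P$, and it is convex in $\mathbf w$. Apply the minimax theorem \cite{Fan53} with $\mathbf w$ in the convex set $\{\Lambda=1\}$. We obtain a single $\rho\in\mathcal P$ such that $|\Lambda(\mathbf w)|^p\le\sum_i\rho(w_i)$ for all $\mathbf w$.

Let $Z$ be the Banach space associated with the seminorm $\rho^{1/p}$, and let $U:X\to Z$ be the canonical contraction. The space $Z$ has cotype $\max\{p,2\}$, since the cotype inequality passes to pointwise limits. Thus $U$ is tame. Moreover, there is $(z_i^*)\in\ell^{p'}(Z^*)$ with $\Lambda(\mathbf w)=\sum_iz_i^*(Uw_i)$. Our assumption on $\Lambda$ and the density of $UX$ in $Z$ give $\sum_iz_i^*(Rx_i)=0$ for all $R\in\F(X,Z)$. Let $R$ run through a sequence which converges pointwise to $U$. Dominated convergence then yields $\Lambda(\mathbf x)=0$.
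\end{proof}

\section{Concluding remarks and problems}\label{s6}

Let $p$ be fixed. Taking adjoints induces maps
\[
\Phi_X:\QA_X^{\QN_p}\to\QA_{X^*}^{\SK_p}\quad\text{and}\quad\Psi_X:\QA_X^{\SK_p}\to\QA_{X^*}^{\QN_p}.
\]
Questions 6.6 and 6.7 of \cite{W22} ask whether these maps are always injective, and whether the approximative kernels of $\QN_p$ and $\SK_p$ are regular. Both answers follow from local reflexivity. We write $d_\I(T)$ for the distance in the ideal norm from $T\in\I$ to the finite-rank operators, and $j_Y:Y\to Y^{**}$ for the canonical embedding.

\begin{prop}
Let $1\le p<\infty$, and let $\I=\QN_p$ or $\I=\SK_p$. Then $d_\I(j_YT)=d_\I(T)$ for all $T\in\I(X,Y)$. Consequently, the approximative kernel of $\I$ is regular, and $\Phi_X$ and $\Psi_X$ are isometric for every Banach space $X$.
\end{prop}

\begin{proof}
Fix $F\in\F(X,Y^{**})$ and $0<\varepsilon<1$, and put $r=\|j_YT-F\|_\I$. We show that $d_\I(T)\le r$. Below, $L$ is an operator from a finite-dimensional subspace of $Y^{**}$ into $Y$ which fixes the points of $Y$ in its domain and has norm at most $1+\varepsilon$.

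Suppose first that $\I=\QN_p$. Write $T=BA$ with $A\in\QN_p$ and $B$ compact. Choose a finite-dimensional subspace $Y_0\subset Y$ with $\operatorname{dist}(Tx,Y_0)\le\varepsilon\|Ax\|$ for all $x$, and take $L$ defined on $Y_0+F(X)$. Comparing $Tx$ with a nearest point of $Y_0$, we get
\[
\|Tx-LFx\|\le(1+\varepsilon)\|j_YTx-Fx\|+3\varepsilon\|Ax\|.
\]
Hence $\pi_p(T-LF)\le(1+\varepsilon)r+3\varepsilon\pi_p(A)$, and \eqref{norms} gives $d_\I(T)\le r$.

Suppose next that $\I=\SK_p$. We regard tensors in $Y^{**}\otimes Z$ as operators $Y^*\to Z$, so that $\pi_p(T^*-F)\le r$. Let $j:X^*\to\ell^\infty(B_X)$ be the natural isometry. For $x\in B_X$ write $Tx=\sum_i\alpha_i(x)y_i$, where $(y_i)\in\ell^p(Y)$ and $(\alpha_i(x))\in B_{\ell^{p'}}$. For large $m$, the tensor $T_m=\sum_{i\le m}y_i\otimes\alpha_i$ satisfies $\pi_p(jT^*-T_m)\le\varepsilon$. Thus $s=T_m-jF$ has $\pi_p(s)\le r+\varepsilon$.

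The tensor $s$ lies in $Y^{**}\otimes Z_0$ for a finite-dimensional $Z_0\subset\ell^\infty(B_X)$. Choose $h:Z_0\to\ell^\infty_n$ with $\|z\|\le\|hz\|\le(1+\varepsilon)\|z\|$. For operators into $\ell^\infty_n$ the $p$-summing and $p$-nuclear norms agree. The latter can be computed with finite sums, since the tails of a representation have small projective norm. So we may write $hs=\sum_{k=1}^Kw_k\otimes g_k$, where $(g_k)$ has weak $\ell^{p'}$-norm at most $1$ and $\|(w_k)\|_p\le\pi_p(hs)+\varepsilon$.

Take $L$ defined on the span of $F(X)$, the $w_k$ and $y_1,\dots,y_m$. Then $(L\otimes I)s=T_m-j(LF)^*$, and the representation of $hs$ bounds its $p$-summing norm by $(1+\varepsilon)\|(w_k)\|_p$. Therefore
\[
\|T-LF\|_{\SK_p}\le\varepsilon+(1+\varepsilon)\big((1+\varepsilon)(r+\varepsilon)+\varepsilon\big),
\]
and again $d_\I(T)\le r$.

This proves the equality, since $d_\I(j_YT)\le d_\I(T)$ is trivial. The ideals $\QN_p$ and $\SK_p$ are regular \cite{GLT12}, so their approximative kernels are regular too. Finally, if $\mathcal J$ is the dual ideal of $\I$, then
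\[
d_\I(T)\ge d_{\mathcal J}(T^*)\ge d_\I(T^{**})\ge d_\I(j_YT)=d_\I(T).
\]
Hence $\Phi_X$ and $\Psi_X$ are isometric.
\end{proof}

Theorems \ref{ideals} and \ref{sets} concern approximation in the operator norm and on compact sets. In Corollary \ref{allp} we passed to the ideal norm by using the special structure of $\QN_p$ and $\SK_p$. We do not know whether this can be done in general.

\begin{qu}
Let $\I\subset\K$ be an injective or surjective Banach operator ideal with $\I\neq\K$. Is there always a Banach space which has the $\I$-AP but fails the AP?
\end{qu}

\end{document}
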